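\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathsf H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title{Lagrangian chaos for the wind-driven primitive equations}
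\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3D primitive equations have a chaotic Lagrangian flow when they are forced only through the surface, by a wind stress that is white in time. Eight Brownian motions suffice. The viscosity, the rotation, the steady wind and the strength of the noise are arbitrary. In every statistically stationary state the three Lyapunov exponents are distinct, so the top one is positive. Without steady wind, the invariant measure is unique, the exponents do not depend on the initial velocity, and all passive scalars are mixed in time average. For the primitive equations with a free-slip bottom, this answers the question of Lagrangian chaos under boundary noise raised by Bedrossian, Blumenthal and Punshon-Smith and by Agresti. The main step is a controllability theorem in which the roughness of the random boundary layer supplies the Cauchy data that are missing for unique continuation.
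\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the three-dimensional primitive equations (PEs) in the layer $\O=\T^2\times(0,1)$, with no force in the interior:
\begin{equation}\label{PE}
\partial_tv+(u\cdot\nabla)v+fv^\perp+\nabla_yp=\nu\Delta v,\qquad \partial_zp=0,\qquad \nabla\cdot u=0 .
\end{equation}
A point is written $x=(y,z)$, where $z$ is the depth. The velocity is $u=(v,w)$ with $v\in\R^2$, the viscosity is $\nu>0$, and $f\in\R$ is the Coriolis parameter. The fluid is set in motion by the wind:
\begin{equation}\label{BC}
-\nu\partial_zv|_{z=0}=\tau_0+\sum_{j=1}^J\tau_j\dot W^j_t,\qquad \partial_zv|_{z=1}=0,\qquad w|_{z=0,1}=0 .
\end{equation}
Here the $\tau_j$ are vector fields on $\T^2$ and the $W^j$ are independent Brownian motions.

The PEs are the basic model of large-scale ocean dynamics. Their global well-posedness without noise is due to Cao and Titi \cite{CT}. The stochastic boundary condition \eqref{BC} was analysed by Binz, Hieber, Hussein and Saal \cite{BHHS}, who constructed local solutions, and global solutions were obtained by Z\"ochling \cite{Zo}. Our concern is the long-time behaviour of the Lagrangian flow
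\begin{equation}\label{flow}
\tfrac{d}{dt}\phi^t(x)=u_t(\phi^t(x)),\qquad\phi^0(x)=x .
\end{equation}

\begin{theorem}[Lagrangian chaos -- Informal statement]
Suppose that the random wind excites the eight lowest Fourier modes. Then, in every statistically stationary state and at almost every point, $\phi^t$ has three distinct Lyapunov exponents. In particular,
\[
\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(x)|>0\quad\text{with probability }1 .
\]
\end{theorem}

\begin{theorem}[Unique ergodicity and mixing -- Informal statement]
If in addition $\tau_0=0$, the stationary state is unique. The exponents are then the same constants for every initial velocity, and $\phi^t$ mixes all passive scalars in time average.
\end{theorem}

The precise statements are Theorems \ref{t:chaos} and \ref{t:unique}.

\subsection{Background and contribution}
Lagrangian chaos for stochastic fluid equations was first proved by Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}. Degenerate forces in two dimensions are treated in \cite{CZ,CR,NZZ}. Agresti \cite{Ag} proved Lagrangian chaos for the 3D PEs with a body force acting on all Fourier modes. Lin, Liu and Lu \cite{LLL} then proved exponential ergodicity of the velocity under finitely many interior modes. In all these works the force acts in the bulk. Ergodicity of the 2D Navier--Stokes velocity under a bounded, coloured boundary noise is proved in \cite{Sh}.

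The physical importance of boundary-driven flows is stressed in \cite{BBPS2}, and Lagrangian chaos under white-in-time wind is posed as an open problem in \cite[Subsection 1.2]{Ag}. We know of no earlier proof of Lagrangian chaos for a fluid driven only by boundary noise. There are three obstacles.

\smallskip
(1) \emph{Integrability.} The existence of the exponents in \cite{Ag} rests on $\E\int|\nabla u|\,dx<\infty$. Under \eqref{BC} this quantity is infinite (Remark \ref{r:infinite}). We therefore measure the flow in a logarithmic depth coordinate. We also need a first moment for the logarithm of the norm of the linearised PEs, whereas \cite{LLL} gives a fractional moment for interior noise. We obtain it from an $L^{2+\e}$ estimate in which the pressure term carries a factor $\e$, in the spirit of \cite{IS}. The energy input of the wind is infinite. To bound the energy we replace It\^o's formula by Gaussian isoperimetry, as is done for rough paths in \cite{CLL}.

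\smallskip
(2) \emph{Propagation of the randomness.} The wind has to control the linearised fluid, a particle at any depth, and the Jacobian at that particle, all at once. By duality this is a unique continuation problem for an adjoint state $\psi$. Even a wind acting on all modes would give only $\psi=\partial_z\psi=0$ at the surface, which leaves the adjoint pressure undetermined. We obtain the missing condition $\partial_z^2\psi=0$ from the noise itself. At depth $\e$ and on the time scale $\e^2$, the velocity has fluctuations of order one, and the more regular $\psi$ cannot compensate for them. This is a boundary counterpart of the non-adapted Norris lemmas of \cite{HM,MP}. A Carleman estimate then carries the information down to the particle.

\smallskip
(3) \emph{Lack of a strong Feller property.} The criterion of \cite{BBPS} uses this property, which is not known here. We apply an asymptotic coupling, of the kind developed in \cite{HM,KNS,LL}, to the Jacobian matrix itself. We combine it with Ledrappier's invariance principle \cite{Le}, following the idea of invariance under holonomies \cite{AV}. Neither irreducibility nor uniqueness of the invariant measure is needed, which is why the steady wind can be arbitrary.

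\subsection{Future challenges}
Our mixing theorem has no rate. Exponential mixing and Batchelor's law would require estimates that are uniform up to the surface, and we do not prove them. For the same reason our results hold for almost every particle and not for every particle. A no-slip bottom and the coupling with temperature are also left open.

\subsection{Overview}
Section \ref{s:setup} fixes the setting. Section \ref{s:main} states the results and deduces them from four propositions. These are proved in Sections \ref{s:wp}--\ref{s:coupling}.

\subsubsection*{Notation}
We write $\dv=\nabla_y\cdot$ and $\|\cdot\|=\|\cdot\|_{L^2(\O)}$. The brackets $\la\cdot,\cdot\ra$ and $\la\cdot,\cdot\ra_y$ are the bilinear pairings on $\O$ and $\T^2$. In mixed norms such as $L^4_yL^2_z$, the right-hand norm is taken first. Constants may depend on $f$ and the $\tau_j$.

\section{Preliminaries and set-up}\label{s:setup}

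\subsection{Reformulation and function spaces}
Rescaling time, we take $\nu=1$. We extend $v$ evenly to $z\in\R/2\mathbb Z$. Let
\[
\p g=g-\nabla_y\Delta_y^{-1}\dv\textstyle\int_0^1g\,dz-\int_\O g
\]
be the hydrostatic Helmholtz projection onto mean-zero fields. We call an even field $g$ \emph{admissible} if $\p g=g$. For such fields put
\[
w(g)=-\textstyle\int_0^z\dv g=\int_z^1\dv g,\qquad U(g)=(g,w(g)),\qquad B(g_1,g_2)=\p[(U(g_1)\cdot\nabla)g_2].
\]
With $\delta_0$ the evaluation at $z=0$, the problem \eqref{PE}--\eqref{BC} reads
\begin{equation}\label{SPDE}
dv=\big(\Delta v-B(v,v)-f\p v^\perp+\p(\tau_0\delta_0)\big)dt+\textstyle\sum_{j\ge1}\p(\tau_j\delta_0)\,dW^j .
\end{equation}

Solutions are rough only at the surface, so we use conormal derivatives. Let $b(z)=\sin\pi z$, $D=b\,\partial_z$ and $\partial_b=(\partial_{y_1},\partial_{y_2},D)$. Let $H^a_m$ be the Hilbert space of admissible $g$ with $\partial_b^\alpha g\in H^a(\T^2\times\R/2\mathbb Z)$ for $|\alpha|\le m$. We fix
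\[
\sigma=\tfrac5{12},\qquad \H=H^\sigma_8,\qquad \|g\|_\Y=\|g\|_\H+\|\nabla_yg\|_{H^0_8}.
\]
Then $H^1_8\subset\Y\subset\H$, and $H_8^a\subset\H$ is compact for $a>\sigma$.

For $c\geq0$ and $t\le2$, the operators $t^{c/2}e^{t\Delta}$ are uniformly pseudodifferential of order $-c$. Commutators with $\partial_b$ preserve the order. Hence $e^{t\Delta}$ is strongly continuous on $H^a_m$, smooth fields are dense, and
\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{H^{a+c}_m}\lesssim t^{-c/2}\|g\|_{H^a_m}.
\end{equation}
We also use three standard inequalities:
\begin{gather}
\|g\|_\H\le\delta\|g\|_{H^1_8}+C\delta^{-C}\|g\|\qquad(0<\delta<1),\label{interp}\\
\|\partial_b^\alpha g\|_{L^{12}_zL^\infty_y}+\|b^{1/12}\partial_b^\alpha g\|_{L^\infty(\O)}\lesssim\|g\|_\H\qquad(|\alpha|\le5),\label{sob}\\
\|w(g)/b\|_{L^q_z}\lesssim_q\|\nabla_yg\|_{L^q_z}\qquad(1<q\le\infty).\label{hardy}
\end{gather}
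The first is interpolation of $\partial_b^\alpha g$ between $H^{-8}$ and $H^1$. The second follows from $H^\sigma_z\subset L^{12}_z$ and the one-dimensional Sobolev inequality on dyadic intervals. The third is Hardy's inequality.

\subsection{Probabilistic set-up and solutions}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
The field $\tau_0$ is smooth and has mean zero. Each $\tau_j$, $1\le j\le J$, has the form $a\cos(2\pi k\cdot y)$ or $a\sin(2\pi k\cdot y)$ with $a\in\R^2$ and $k\in\mathbb Z^2\setminus\{0\}$. Among them are nonzero multiples of the eight fields
\[
e_i\cos(2\pi y_l),\qquad e_i\sin(2\pi y_l),\qquad i,l\in\{1,2\}.
\]
\end{assumption}

Let $G(t,z)$ be the Neumann heat kernel of $(0,1)$ with pole at $0$, and write $-\Delta_y\tau_j=\kappa_j\tau_j$. The stochastic convolution is
\begin{equation}\label{Z}
Z[W]=\sum_{j\ge1}\p(\tau_j\ell_j),\qquad \ell_j(t,z)=\int_0^te^{-\kappa_j(t-t')}G(t-t',z)\,dW^j_{t'} .
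\end{equation}
We define $Z[h]$ in the same way for $h$ in the Cameron--Martin space $\mathcal C$. We also put $Z^{\rm st}_t=\int_0^te^{t'\Delta}\p(\tau_0\delta_0)\,dt'$.

Since $D\delta_0=-\pi\delta_0$, we have $\p(\tau_j\delta_0)\in H^a_m$ for all $a<-\frac12$ and all $m$. By \eqref{heat} and the factorisation method \cite{DPZ}, $Z[W]$ is a Gaussian element of the Fr\'echet space
\begin{equation}\label{frechet}
\textstyle\bigcap_{a<1/2,\ m\ge0}C([0,T];H^a_m).
\end{equation}
Its support $\mathcal W_T$ is the closure of $\{Z[h]:h\in\mathcal C\}$.

Let $\X_T$ be the space of $V\in C([0,T];\H)$ with finite norm
\[
\|V\|_{\X_T}=\textstyle\sup_t\big(\|V_t\|_\H+t^{(1-\sigma)/2}\|V_t\|_{H^1_8}\big).
\]

\begin{definition}
Given $v_0\in\H$ and $Z\in C([0,T];\Y)$, a \emph{solution} is a function $v=Z+V$ with $V\in\X_T$ and
\begin{equation}\label{mild}
V_t=e^{t\Delta}v_0-\int_0^te^{(t-t')\Delta}\big(B(v,v)+f\p v^\perp\big)_{t'}\,dt'.
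\end{equation}
The solution of \eqref{SPDE} is the one with $Z=Z^{\rm st}+Z[W]$.
\end{definition}

The linearised operator along a solution is
\[
Lr=B(v,r)+B(r,v)+f\p r^\perp .
\]

\section{Statement of the main results and strategy}\label{s:main}

\subsection{Main results}

\begin{proposition}[Global well-posedness]\label{p:wp}\
\begin{enumerate}[\rm(1)]
\item For $v_0\in\H$ and $Z\in Z^{\rm st}+\mathcal W_T$ there is a unique solution on $[0,T]$. It depends smoothly on $(v_0,Z)\in\H\times C([0,T];\Y)$. Thus \eqref{SPDE} defines a Feller process on $\H$.
\item For each $v_0$, the laws of $v_t$, $t\ge1$, are tight. Hence an invariant measure exists.
\item For each solution in {\rm(1)} and almost every $x$, the path \eqref{flow} stays in $\O$. The map $\phi^t$ preserves Lebesgue measure.
\item If $Z=0$, then $\|v_t\|_{H^1_8}+\|\partial v_t/\partial v_0\|_{\H\to\H}\lesssim t^{-1/2}e^{-ct}$, locally uniformly in $v_0$.
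\end{enumerate}
\end{proposition}

Write $x_t=\phi^t(x)$ and $A_t=\nabla\phi^t(x)\in\mathrm{SL}_3(\R)$. Let $s_1\ge s_2\ge s_3$ denote singular values.

\begin{theorem}[Lagrangian chaos]\label{t:chaos}
Let $\mu$ be any invariant measure of \eqref{SPDE} on $\H$. For $\mu\otimes\Leb$-almost every $(v_0,x)$ there are non-random numbers $\lambda_1>\lambda_2>\lambda_3$ with sum zero such that, for every $\xi\in\R^3\setminus\{0\}$, almost surely as $t\to\infty$,
\begin{equation}\label{limits}
\frac{\log s_i(A_t)}t\to\lambda_i,\qquad\frac{\log|A_t\xi|}t\to\lambda_1>0,\qquad\frac{\log|A_t^{-\top}\xi|}t\to-\lambda_3>0 .
\end{equation}
\end{theorem}

\begin{theorem}[Unique ergodicity and scalar mixing]\label{t:unique}
Let $\tau_0=0$.
\begin{enumerate}[\rm(1)]
\item The invariant measure is unique and the $\lambda_i$ are constants. The limits \eqref{limits} hold for \emph{every} $v_0\in\H$ and almost every $x$.
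\item For every $v_0\in\H$, almost surely, every mean-zero $\varrho_0\in L^2(\O)$ satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\varrho_0\circ(\phi^t)^{-1}\|_{H^1(\O)^*}^2\,dt=0 .
\]
\end{enumerate}
\end{theorem}

The gradient of a transported scalar at $x_t$ is $A_t^{-\top}\nabla\varrho_0(x)$. So the last limit in \eqref{limits} says that scalar gradients grow exponentially.

\subsection{Outline}
We follow the fluid together with $N\in\{1,2\}$ distinct particles. The state is $\Xi=(v,\mathbf x)\in\H\times\O_N$, where $\O_1=\O$ and $\O_2=\{(x,x')\in\O^2:x\ne x'\}$. The process is killed if a particle reaches $\partial\O$. \emph{Stationary} and \emph{ergodic} refer to the chain at integer times. If $\mu$ is stationary for $(v_n)$, then $\mu\otimes\Leb^N$ is stationary for $(\Xi_n)$.

When $N=1$ we also follow the matrix $A_t$, which solves $\dot A_t=\nabla u_t(x_t)A_t$. For a second, primed, trajectory we allow any $A_0'\in\mathrm{SL}_3$. The \emph{discrepancy} between two nearby trajectories is
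\[
\zeta_t=\big(v'_t-v_t,\ x_t'-x_t,\ \log(A_t'A_t^{-1})\big)\in\mathcal T=\H\times\R^3\times\mathfrak{sl}_3 .
\]
When $N=2$ we drop the matrices and take $\mathcal T=\H\times\R^6$.

Suppose that on $[0,1]$ the first trajectory starts from $\Xi$ and is driven by $W$. Suppose that the second has initial discrepancy $\zeta_0$ and is driven by $W+h$. We denote the derivatives of $\zeta_1$ at $(\zeta_0,h)=0$ by
\[
\mathcal J(\Xi,W):\mathcal T\to\mathcal T,\qquad\mathcal R(\Xi,W):\mathcal C\to\mathcal T .
\]

\begin{proposition}[Integrability]\label{p:int}
The operator $\mathcal J$ is compact. Let $K(\Xi,W)\in[1,\infty]$ be the least number such that $\sup_{t\le1}|A_t^{\pm1}|\le K$ and the following holds. Whenever $d=|\zeta_0|+|h|<1/K$, neither trajectory is killed on $[0,1]$, and
\[
\sup_{t\le1}|\zeta_t|\le Kd,\qquad|\zeta_1-\mathcal J\zeta_0-\mathcal Rh|\le Kd^2 .
\]
Then $\log K\in L^1(\mu\otimes\Leb^N\otimes\P)$ for every stationary $\mu$.
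\end{proposition}

\begin{proposition}[Approximate controllability]\label{p:dense}
For almost every $W$, and every $\Xi$ whose trajectory is not killed on $[0,1]$, the range of $\mathcal R(\Xi,W)$ is dense in $\mathcal T$.
\end{proposition}

Call an ergodic measure $\pi$ of $(\Xi_n)$ \emph{regular} if $\log K\in L^1(\pi\otimes\P)$. By Proposition \ref{p:int}, almost every ergodic component of $\mu\otimes\Leb^N$ is regular.

\begin{proposition}[Asymptotic coupling]\label{p:coupling}
Let $\pi$ be regular. For $\pi$-almost every $\Xi$ and every $\e>0$ there is $\delta>0$ with the following property. If $|\zeta_0|<\delta$, there are Brownian motions $W,W'$ on one probability space such that the trajectories they drive, started from $\Xi$ and from its perturbation by $\zeta_0$, satisfy
\[
\P(\zeta_t\to0\text{ as }t\to\infty)\ge1-\e .
\]
\end{proposition}

\subsection{Proofs of Theorems \ref{t:chaos} and \ref{t:unique}}
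We use Ledrappier's theorem \cite{Le} in the form of \cite[Theorem 7.2]{Vi}. \emph{Let $\Theta$ be a measure-preserving map of a standard probability space, not necessarily invertible. Let $C$ be a $\mathrm{GL}_d$-valued cocycle with $\log^+|C^{\pm1}|\in L^1$ and all exponents equal. Then every invariant probability of the projective cocycle that projects to the base measure has fibres $\mathfrak n$ satisfying $C\mathfrak n=\mathfrak n\circ\Theta$ almost everywhere.}

\begin{proof}[Proof of Theorem \ref{t:chaos}]
Let $N=1$ and let $\pi$ be a regular component of $\mu\otimes\Leb$. Consider the stationary chain indexed by $n\in\mathbb Z$, and let $\mathscr F_n$ be its history up to time $n$. Oseledets' theorem gives constants $\lambda_1\ge\lambda_2\ge\lambda_3$ with sum zero. Since $\log K\in L^1$, the limits also hold in continuous time.

\emph{Step 1: an equivariant measure.} Let $E_n$ be the Oseledets space of $\lambda_1$ at time $n$. It is $\mathscr F_n$-measurable. Suppose that $\dim E_0\ge2$. With $\mathfrak u_E$ the uniform measure on the projective space of $E$, set
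\[
\mathfrak m^{(n)}=\frac1n\sum_{j=1}^nA_j^{-1}\mathfrak u_{E_j}.
\]
These random measures are bounded in $L^2$ with values in a negative Sobolev space. By Mazur's lemma, some deterministic convex combinations of them, with indices tending to infinity, converge almost surely. The limit $\mathfrak m_0$ is a random probability measure on the projective space of $E_0$. Its time shifts satisfy $\mathfrak m_n=A_n\mathfrak m_0$.

\emph{Step 2: $\mathfrak m_0$ does not depend on the future.} Let $\mathfrak n_n=\E[\mathfrak m_n|\mathscr F_n]$, so that $\mathfrak n_0=\E[A_1^{-1}\mathfrak n_1|\mathscr F_0]$. Consider the map on histories that deletes the last step. Over it, take the cocycle given by the inverse of the last matrix, restricted to the top Oseledets space. The identity above says that $\mathfrak n$ defines an invariant measure of this cocycle. All its exponents equal $-\lambda_1$. Ledrappier's theorem gives $\mathfrak n_n=A_n\mathfrak n_0$. Thus $\E[\mathfrak m_0|\mathscr F_n]=\mathfrak n_0$ for all $n\ge0$, and so $\mathfrak m_0=\mathfrak n_0$.

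\emph{Step 3: the contradiction.} Fix a typical past. Let $g\in\mathrm{SL}_3$ be close to the identity with $gE_0=E_0$. Apply Proposition \ref{p:coupling} with $\zeta_0=(0,0,\log g)$. With positive probability,
\begin{equation}\label{holonomy}
A_j(W')\,g=e^{\beta_j}A_j(W),\qquad\beta_j\to0 .
\end{equation}
On this event $\mathfrak m^{(n)}(W')-g\,\mathfrak m^{(n)}(W)\to0$ in total variation. Both $W$ and $W'$ are Brownian motions, so Step 2 gives $\mathfrak n_0=g\mathfrak n_0$. The restrictions of these $g$ generate $\mathrm{SL}(E_0)$, which preserves no probability measure on projective space. Hence $\dim E_0=1$ and $\lambda_1>\lambda_2$. In particular $\lambda_1>0$.

\emph{Step 4: all directions.} Fix a typical $\Xi$. Let $F(W)$ be the plane of vectors that grow at a rate less than $\lambda_1$, and put $q(\xi)=\P(\xi\in F)$. By Fubini's theorem, $q=0$ almost everywhere. For any $g\in\mathrm{SL}_3$ near the identity, \eqref{holonomy} holds with probability at least $1-\e$, and it implies $F(W')=gF(W)$. Thus $q(\xi)\le q(g\xi)+\e$, and $q(\xi)=0$ for all $\xi\ne0$.

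Relation \eqref{holonomy} is preserved under taking inverse transposes. So the same four steps apply to $A_t^{-\top}$. They give $\lambda_2>\lambda_3$ and the last limit in \eqref{limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
For an ergodic $\pi$, let $h_\pi(\Xi)$ be the probability that the empirical measures of the chain started at $\Xi$ converge to $\pi$. Let $\U(\pi)$ be the open set of points near which $h_\pi$ is bounded below by a positive constant. It has two properties.
\begin{enumerate}[(a)]
\item If $\pi$ is regular, then $\pi(\U(\pi))=1$, by Proposition \ref{p:coupling}.
\item If $\P_\Xi(\Xi_n\in\U(\pi))>0$ for some $n$, then $\Xi\in\U(\pi)$. This follows from the Markov property, since the probability of being in an open set at time $n$ is lower semicontinuous in $\Xi$.
\end{enumerate}
By Lindel\"of's property, (b) also holds for arbitrary unions of such sets. We define $\U(\mu)\subset\H$ likewise for ergodic measures $\mu$ of $(v_n)$. It satisfies (b). It satisfies (a) by Proposition \ref{p:coupling} applied to the components of $\mu\otimes\Leb$.

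\emph{Step 1: uniqueness.} Since $0\in\mathcal W_T$, parts (1) and (4) of Proposition \ref{p:wp} show that $0$ lies in the support of every stationary measure. Let $\mu_0$ be a limit point of the Ces\`aro averages of the laws of $v_n$ with $v_0=0$. The union of all the sets $\U(\mu)$ is open and has full $\mu_0$-measure. So the chain started at $0$ enters it with positive probability, and $0\in\U(\mu)$ for some $\mu$. Every ergodic $\mu'$ charges this neighbourhood of $0$, which forces $\mu'=\mu$.

By tightness, for every $v_0$ the laws of $v_n$ converge to $\mu$ in Ces\`aro mean. Put $\Pi=\mu\otimes\Leb^N$. The flow preserves volume, so for every open $\mathcal V$ with $\Pi(\mathcal V)=1$,
\begin{equation}\label{enter}
\textstyle\sup_n\P_{(v_0,\mathbf x)}(\Xi_n\in\mathcal V)=1\qquad\text{for almost every }\mathbf x .
\end{equation}

\emph{Step 2: $\Pi$ is ergodic.} Let $\U$ be the union of the sets $\U(\pi)$ over regular $\pi$. By (a), (b) and \eqref{enter}, $(0,\mathbf x)\in\U$ for almost every $\mathbf x$. We claim this for every $\mathbf x$.

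Starting from $(0,\mathbf x)$, the particles are not killed on $[0,1]$ if $Z$ is small. So we can fix such a $W$ for which Proposition \ref{p:dense} holds. Drive the system by $W+h$ up to time $1$, and switch the wind off afterwards. By Proposition \ref{p:wp}(4) and \eqref{hardy}, $\|w/b\|_{L^\infty}$ is integrable over $(1,\infty)$. The particles therefore remain in a compact subset of $\O$ and converge to some $\mathbf x_\infty\in\O_N$. By the same estimate, $\mathbf x_\infty$ is a $C^1$ function of $(v_1,\mathbf x_1)$, with invertible derivative in $\mathbf x_1$. Since $\mathcal R$ has dense range, $h\mapsto\mathbf x_\infty$ is a submersion at $0$. Hence $(0,\mathbf x_\infty)\in\U$ for some $h$, and this controlled trajectory enters $\U$. Its noise lies in the support, so (b) proves the claim.

For $\pi\ne\pi'$ the open set $\U(\pi)\cap\U(\pi')$ is $\Pi$-null. It therefore misses $\{0\}\times\O_N\subset\operatorname{supp}\Pi$. As $\O_N$ is connected, $\{0\}\times\O_N$ lies in a single $\U(\pi)$. Let $c$ be the weight of $\pi$ in $\Pi$, so that $\Pi=c\pi$ on $\U(\pi)$. For compact $\mathcal K\subset\O_N$ there is a ball $\mathcal B$ around $0$ with $\mathcal B\times\mathcal K\subset\U(\pi)$. The first marginal of $\pi$ is $\mu$, so $\mu(\mathcal B)\Leb^N(\mathcal K)\le c\,\mu(\mathcal B)$. Hence $c=1$.

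\emph{Step 3: conclusion.} For $N=1$, consider the event \eqref{limits}. For $N=2$ and $g\in C(\overline\O)$, consider the event
\begin{equation}\label{twopoint}
\frac1T\int_0^Tg(\phi^t(x))\,g(\phi^t(x'))\,dt\longrightarrow\Big(\int_\O g\Big)^2 .
\end{equation}
By Step 2, these events have probability one from $\Pi$-almost every state, with constant $\lambda_i$. They are preserved when $\zeta_t\to0$. By Proposition \ref{p:coupling}, they have probability at least $1-\e$, for all $\xi$, on an open set of full $\Pi$-measure. By \eqref{enter} and the Markov property, they have probability one for every $v_0$ and almost every $\mathbf x$. This proves (1).

For (2), multiply \eqref{twopoint} by $\varrho_0(x)\varrho_0(x')$ and integrate. We get $T^{-1}\int_0^T\la\varrho_0\circ(\phi^t)^{-1},g\ra^2dt\to0$. Now let $g$ run over the Neumann eigenfunctions, and use that the $L^2$ norm is conserved.
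\end{proof}

\section{Global well-posedness and a priori estimates}\label{s:wp}

\subsection{Local theory}

\begin{lemma}\label{l:bilinear}
$\|B(g_1,g_2)\|_{H^{\sigma-1}_8}\lesssim\|g_1\|_\H\|g_2\|_\Y+\|g_1\|_\Y\|g_2\|_\H$.
\end{lemma}

\begin{proof}
Write $(U(g_1)\cdot\nabla)g_2=(g_1\cdot\nabla_y)g_2+(\dv g_1)g_2+\partial_z(w(g_1)g_2)$. Apply $\partial_b^\alpha$, using $[D,\partial_z]=-b'\partial_z$. In each term of the Leibniz formula, one factor carries at most four of these derivatives. We measure that factor in $H^2_y\subset L^\infty_y$.

The first two products are then bounded in $L^1_zL^2_y\subset H^{\sigma-1}$. For the third, use $\|\partial_zg\|_{H^{\sigma-1}}\lesssim\|g\|_{H^\sigma_zL^2_y}$. The $H^1_z$ norm of $\partial_b^\beta w(g_1)$ is bounded by the $L^2_z$ norms of $\partial_b^{\beta'}\nabla_yg_1$ with $|\beta'|\le|\beta|$. Finally, $H^1_z$ acts on $H^\sigma_z$ by multiplication.
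\end{proof}

Put $\|g\|_{\mathbb F}=\sup_tt^{(1-\sigma)/2}\|g_t\|_{H^{\sigma-1}_8}$. By \eqref{heat},
\begin{equation}\label{duhamel}
\Big\|\int_0^te^{(t-t')\Delta}g_{t'}\,dt'\Big\|_{\X_T}\lesssim T^{\sigma/2}\|g\|_{\mathbb F}.
\end{equation}
So the contraction principle solves \eqref{mild} for a time $c(1+\|v_0\|_\H+\sup_t\|Z_t\|_\Y)^{-2/\sigma}$. The solution is unique, depends smoothly on the data, and continues as long as $\|V_t\|_\H$ is bounded.

From now on $Z\in Z^{\rm st}+\mathcal W_2$, and the solution exists on $[0,T]$ with $T\le2$. We write $\mathsf a$ for one plus a fixed, sufficiently strong, continuous seminorm of $Z$ in \eqref{frechet}.

\begin{lemma}\label{l:reg}
$V\in C((0,T];H^{1+\sigma}_m)$ for all $m$. There is $k$ such that, for $0<t_1<t_2$, the norm $\sup_{[t_2,T]}\|V\|_{H^{1+\sigma}_8}$ is bounded by a polynomial in $\mathsf a$ and $\sup_{[t_1,T]}(\|V\|_{H^1}+\|\nabla_y^kV\|)$.
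\end{lemma}

\begin{proof}
We use Angenent's parameter trick \cite{An}. The function $V_t(y+t\lambda,z)$ solves \eqref{mild} with $Z$ translated and with an extra term $\lambda\cdot\nabla_yV$. By the implicit function theorem it is smooth in $\lambda\in\R^2$. So $t^k\nabla_y^kV\in\X_T$ for all $k$.

Let $\mathcal B^a_i$ be the space of $g$ with $D^l\nabla_y^kg\in H^a$ for all $l\le i$ and all $k$. For positive times $v$ is bounded in $\mathcal B^a_0$ for every $a<\frac12$. By interpolation, each of these seminorms is controlled by quantities of the stated kind. For $0<a<\frac12$, the proof of Lemma \ref{l:bilinear} shows that $B$ maps $\mathcal B^a_i\times\mathcal B^a_i$ to $\mathcal B^{a-1}_i$. Estimate \eqref{heat} holds on these spaces too. So a bound on $v$ in $\mathcal B^a_i$ gives, at slightly later times, a bound on $V$ in $\mathcal B^{1+a'}_i\subset\mathcal B^{a'}_{i+1}$ for each $a'<a$. We iterate, keeping the exponents above $\sigma$.
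\end{proof}

\subsection{The energy}
Write $w(g)\partial_zZ=(w(g)/b)DZ$. By \eqref{sob} and \eqref{hardy},
\begin{equation}\label{BZ}
\begin{aligned}
\|B(g,Z)\|_{L^{12/7}}&\lesssim\|Z\|_\H(\|g\|+\|\nabla_yg\|),\\
\|B(Z,g)\|_{L^{12/7}}&\lesssim\|Z\|_\H\|\nabla g\| .
\end{aligned}
\end{equation}
The dual norm satisfies $\|r\|_{L^{12/5}}\lesssim\|r\|^{3/4}\|\nabla r\|^{1/4}$ for mean-zero $r$. Put
\[
R^2=\sup_{[0,T]}\|V\|^2+\int_0^T\|\nabla V\|^2dt .
\]

\begin{lemma}\label{l:energy}
There is a finite function $\mathfrak r$ of $Z$, with $\E e^{c\mathfrak r^2}<\infty$ for some $c>0$, such that $R\lesssim1+\|v_0\|+\mathfrak r$. If $T\geq1$, then $\|v_1\|\le e^{-c}\|v_0\|+C(1+\mathfrak r)$, and here $\mathfrak r$ may be computed on $[0,1]$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Let $\mathfrak r$ be the infimum of $|h|_{\mathcal C}$ over those $h$ for which $\tilde Z=Z-Z^{\rm st}-Z[h]$ satisfies $\sup_t\|\tilde Z_t\|_\H\le\eta$. It is finite by the definition of $\mathcal W_2$. The event $\sup_t\|Z[W]_t\|_\H\le\eta$ has positive probability. So Borell's isoperimetric inequality \cite{Bo} gives $\P(\mathfrak r>s)\lesssim e^{-s^2/4}$.

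The function $\tilde V=v-\tilde Z$ solves
\[
\partial_t\tilde V-\Delta\tilde V+B(v,v)+f\p v^\perp=\p\big[(\tau_0+\textstyle\sum_j\tau_j\dot h^j)\delta_0\big].
\]
Test with $\tilde V$. We have $\la B(v,\tilde V),\tilde V\ra=0$. By \eqref{BZ} and the trace and Poincar\'e inequalities,
\[
\tfrac12\tfrac d{dt}\|\tilde V\|^2+\|\nabla\tilde V\|^2\le C\eta\|\nabla\tilde V\|^2+C(1+|\dot h|)\|\nabla\tilde V\| .
\]
Choose $C\eta\le\frac14$ and integrate. It remains to note that $\tilde V-V=Z^{\rm st}+Z[h]$ has energy norm $\lesssim1+|h|_{\mathcal C}$.
\end{proof}

\subsection{Higher-order estimates}
The essential point of the next result is that $\e$ is arbitrarily small.

\begin{proposition}\label{p:apriori}
For all $\e,t_*>0$ there is $C$ such that, with $Q=C(\mathsf a+R)^Ce^{\e R^2}$, the following hold on $[t_*,T]$:
\begin{gather}
\int\|\nabla^2V\|_{L^{4/3}}dt\le Q,\qquad\sup_t\|V_t\|_{H^{1+\sigma}_8}\le e^Q,\label{apriori}\\
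|\la Lr,r\ra|\le\tfrac12\|\nabla r\|^2+\rho(t)\|r\|^2\ \text{ for admissible }r,\quad\text{where }\int\rho\,dt\le Q.\label{rho}
\end{gather}
\end{proposition}

\begin{proof}
Bounds of the form $Q$ are stable under sums and products, up to changing $\e$ by a constant factor. We have
\[
\partial_tV-\Delta V+(U(V)\cdot\nabla)V+\nabla_yP=-F,\qquad P=-\Delta_y^{-1}\dv\dv\textstyle\int_0^1V\otimes V\,dz,
\]
with $F=B(v,Z)+B(Z,V)+f\p v^\perp$. By \eqref{BZ}, $\|F\|_{L^2_tL^{12/7}}\lesssim\mathsf a^2(1+R)$. We start from a time in $(t_*/8,t_*/4)$ at which $\|V\|_{H^1}\lesssim R$. Lemma \ref{l:reg} justifies the computations. Put $\|r\|_*=\|r\|_{L^4_yL^2_z}$. Ladyzhenskaya's inequality gives $\|r\|_*^2\lesssim\|r\|\|r\|_{H^1}$.

For $2<q\le4$, let $\varphi=|V|^{q/2}$ and test with $|V|^{q-2}V$. Since $\frac5{12}=\frac16+\frac14$ and $2(q-2)\le q$,
\begin{equation}\label{Lq}
\frac1q\frac d{dt}\|V\|_{L^q}^q+\int|V|^{q-2}|\nabla V|^2\le|I_q|+C\|F\|_{L^{12/7}}\|\varphi\|_{H^1}\|V\|_{L^q}^{(q-2)/2},
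\end{equation}
where $I_q=\int\nabla_yP\cdot V|V|^{q-2}$. Define $g=\|V\|_{L^2_z}$ and $n=\|\nabla_yV\|_{L^2_z}$ on $\T^2$. Note that $|\nabla_yg|\le n$.

\emph{Step 1: $q=2+\e$ with $\e\le\frac12$.} The field $\bar V=\int_0^1V\,dz$ is divergence free. Therefore
\[
I_q=\int_\O\nabla_yP\cdot V\,(|V|^\e-g^\e)-\int_{\T^2}P\,\bar V\cdot\nabla_y(g^\e).
\]
For $s\geq0$ we have $s|s^\e-1|\le C\e(1+s^2)$. With $s=|V|/g$ this gives
\[
|I_q|\le C\e\int_{\T^2}\big(|\nabla_yP|\,g^{q-1}+|P|\,g^{q-2}n\big).
\]
The Calder\'on--Zygmund inequality gives $\|\nabla_yP\|_{L^{2q/(q+1)}}\lesssim\|n\|_{L^2}\|g\|_{L^{2q}}$ and $\|P\|_{L^q}\lesssim\|g\|_{L^{2q}}^2$, uniformly in $\e$. Also $g^{q/2}\le\|\varphi\|_{L^2_z}$. Hence
\[
|I_q|\le C\e\|\nabla V\|\,\|\varphi\|_*^2\le C\e\|\nabla V\|\,\|\varphi\|\,\|\varphi\|_{H^1}.
\]
Now \eqref{Lq} yields $\frac d{dt}\|V\|_{L^q}^2\le C(1+\e^2\|\nabla V\|^2)\|V\|_{L^q}^2+C\|F\|_{L^{12/7}}^2$. So, with $C$ independent of $\e$,
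\begin{equation}\label{L2e}
M:=\sup_t\|V\|_{L^{2+\e}}^{2+\e}\le C(\mathsf a+R)^Ce^{C\e^2R^2}.
\end{equation}

\emph{Step 2: $q=4$.} Integrating by parts, $|I_4|\lesssim\||V|\nabla V\|\,\|Pg\|_{L^2}$. By the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities on $\T^2$,
\[
\|Pg\|_{L^2}^2\lesssim\|g^2\|_{L^3}^3\lesssim\|g^2\|_{L^{1+\e/2}}^{1+\e/2}\|g^2\|_{H^1}^{2-\e/2}\le\delta\|g^2\|_{H^1}^2+C_{\delta,\e}M^{4/\e}.
\]
Moreover $\|g^2\|_{H^1}\lesssim\|V\|_{L^4}^2+\||V|\nabla V\|$. By \eqref{L2e}, $M^{4/\e}$ is a bound of the form $Q$. So \eqref{Lq} gives $\int\||V|\nabla V\|^2dt\le Q$.

\emph{Step 3: the vertical derivative.} Test with $-\partial_z^2V$. The pressure drops out. The nonlinear term becomes $\int[(\partial_zV\cdot\nabla_y)V-(\dv V)\partial_zV]\cdot\partial_zV$. After a horizontal integration by parts it is at most $C\||V|\nabla V\|\,\|\nabla\partial_zV\|$. As in \eqref{BZ},
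\[
\|F\|\lesssim\mathsf a^2+\mathsf a\|\nabla V\|_{L^2_yL^4_z}\lesssim\mathsf a^2+\mathsf a\|\nabla V\|+\mathsf a\|\nabla V\|^{3/4}\|\nabla\partial_zV\|^{1/4}.
\]
Young's inequality now gives
\begin{equation}\label{dz}
\sup_t\|\partial_zV\|^2+\int\big(\|\nabla\partial_zV\|^2+\|\partial_zV\|_*^4\big)dt\le Q .
\end{equation}
We have $\|w(V)\partial_zV\|_{L^{4/3}}\lesssim\|\nabla V\|\|\partial_zV\|_*$. So $B(V,V)+F$ is bounded by $Q$ in $L^{4/3}_{t,x}$. Maximal regularity for the heat equation, after a cutoff in time, gives the first bound in \eqref{apriori}.

\emph{Step 4: the linearised operator.} H\"older's inequality gives
\begin{equation}\label{tri}
|\la B(g_1,g_2),r\ra|\lesssim\big(\|\nabla_yg_1\|_*\|g_2\|_{L^2_yH^1_z}+\|g_1\|_{L^2_yH^1_z}\|\nabla_yg_2\|_*\big)\|r\|_* ,
\end{equation}
and also
\[
|\la B(r,V),r\ra|\lesssim\|\nabla_yV\|_{L^2_yH^1_z}\|r\|_*^2+\|\nabla r\|\,\|\partial_zV\|_*\|r\|_* .
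\]
Now $\la Lr,r\ra=\la B(r,V)+B(r,Z),r\ra$. By \eqref{BZ} and \eqref{dz}, estimate \eqref{rho} holds with
\[
\rho=C\big(\mathsf a^{8/3}+\|\nabla_yV\|_{L^2_yH^1_z}^2+\|\partial_zV\|_*^4\big).
\]

\emph{Step 5: horizontal derivatives.} Let $V_k=\nabla_y^kV$. We show by induction that $V_k$ is bounded by $e^Q$ in $L^\infty_tL^2\cap L^2_tH^1$, on slowly shrinking time intervals. This norm controls $\int\|V_k\|_*^4dt$. For $k\geq1$ we have, schematically,
\[
\partial_tV_k-\Delta V_k+LV_k=-\sum_{0<j<k}B(V_j,V_{k-j})+F_k .
\]
Here $F_k$ collects the terms containing a horizontal derivative of $Z$. By \eqref{BZ} and induction it is bounded by $e^Q$ in $L^2_tH^{-1}$.

Test with $V_k$. By \eqref{tri}, the sum contributes the terms $\|V_{j+1}\|_*\|V_{k-j}\|_{L^2_yH^1_z}\|V_k\|_*$. For $j=k-1$ this is at most $\delta\|\nabla V_k\|^2+C_\delta\rho\|V_k\|^2$. For $j<k-1$, the product of the first two factors is bounded by $e^Q$ in $L^{4/3}_t$, by induction. Start at a time where $\|V_k\|\lesssim\|V_{k-1}\|_{L^2_tH^1}$. Gr\"onwall's lemma then closes the induction. Together with \eqref{dz} and Lemma \ref{l:reg}, this gives the second bound in \eqref{apriori}.
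\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wp}]
Lemma \ref{l:energy} and \eqref{apriori} exclude blow-up. This proves (1).

Iterating Lemma \ref{l:energy} gives
\begin{equation}\label{iterate}
\|v_n\|\le e^{-cn}\|v_0\|+C\textstyle\sum_{j=1}^ne^{-c(n-j)}(1+\mathfrak r_j),
\end{equation}
with independent copies $\mathfrak r_j$ of $\mathfrak r$. Apply \eqref{apriori} on the intervals $[n,n+2]$. It shows that $v_t$, $t\ge1$, is bounded in probability in $H^a_8$ for $\sigma<a<\frac12$. This and the Krylov--Bogolyubov theorem prove (2).

By \eqref{sob}, $u$ is $C^3$ in the interior. So the flow is defined and preserves volume up to the exit time. The coordinate $\tilde z=\pi^{-1}\log\tan(\pi z/2)$ ranges over $\R$ and moves with velocity $w/b$. This velocity is integrable on $(0,T)\times\O$ by \eqref{hardy}. So $\tilde z$ stays finite for almost every $x$, which proves (3).

If $Z=0$, then $\|v_t\|$ decays exponentially, and $\|v_t\|_{H^{1+\sigma}_8}$ is bounded for $t\ge1$. Interpolation gives the decay in $H^1_8$. By \eqref{BZ}, $|\la Lr,r\ra|\lesssim\|v_t\|_\H\|\nabla r\|^2$. So linearised solutions decay exponentially in $L^2$, and then in $\H$ by Lemma \ref{l:linear} below. This proves (4).
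\end{proof}

\section{Integrability of the linearised dynamics}

\begin{lemma}\label{l:linear}
Suppose that $M=1+\sup_{[0,1]}\|v_t\|_\Y<\infty$ and that \eqref{rho} holds on $[0,1]$. Then the solution of $\partial_tr-\Delta r+Lr=g$ satisfies
\[
\|r\|_{\X_1}\lesssim M^Ce^Q(\|r_0\|_\H+\|g\|_{\mathbb F}).
\]
If $g=0$, then also $\|r_t\|_\H\lesssim t^{-C}M^Ce^Q\|r_0\|$.
\end{lemma}

\begin{proof}
Since $\|g\|_{L^2_tH^{-1}}\lesssim\|g\|_{\mathbb F}$, estimate \eqref{rho} gives $\sup_t\|r_t\|\lesssim e^Q(\|r_0\|+\|g\|_{\mathbb F})$. Let $s\le s_0=cM^{-2/\sigma}$. By Lemma \ref{l:bilinear} and \eqref{duhamel} on $[t-s,t]$,
\[
\|r_t\|_\H+s^{(1-\sigma)/2}\|r_t\|_{H^1_8}\lesssim\|r_{t-s}\|_\H+\|g\|_{\mathbb F}.
\]
With \eqref{interp} we get, for every $\delta>0$,
\[
\|r_t\|_\H\le\delta\big(\|r_{t-s}\|_\H+\|g\|_{\mathbb F}\big)+C_\delta s^{-C}\|r_t\| .
\]
Iteration with $s=s_0$ and $\delta=\frac12$ gives the first claim. For the second, take $s=\min(s_0,t/2)$ and $\delta=2^{-C-1}$, and estimate $\sup_tt^C\|r_t\|_\H$.
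\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
By \eqref{iterate} and Jensen's inequality, $\int e^{c\|v\|^2}d\mu<\infty$ for some $c>0$. Start the fluid at time $-1$ with law $\mu$, and define $Z,V,R,\mathsf a$ on $[-1,1]$. Then $R$ and $\mathsf a$ have Gaussian tails, by Lemma \ref{l:energy} and Fernique's theorem. For small $\e$, Proposition \ref{p:apriori} therefore holds on $[0,1]$ with $\E Q<\infty$.

\emph{The particles.} In the coordinates $(y,\tilde z)$ the velocity field is $(v,w/b)$. Its vertical component and its gradient are bounded by a multiple of
\[
\Gamma=|\nabla_yv|+|Dv|+(|w|+|\nabla_yw|)/b .
\]
We apply Gr\"onwall's lemma in these coordinates and change back. This gives
\begin{equation}\label{logA}
\sup_{t\le1}\Big(\log\frac1{b(z_t)}+\log|A_t^{\pm1}|\Big)\lesssim Q':=1+\log\frac1{b(z_0)}+\int_0^1\Gamma(t,x_t)\,dt .
\end{equation}
Since the flow preserves volume, \eqref{hardy} with $q=\frac43$ and \eqref{apriori} give $\int_\O Q'dx\lesssim Q$. So $Q'$ is integrable.

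\emph{The expansion.} Write $v'-v=Z[h]+\tilde r$. Then $\tilde r$ solves the equation of Lemma \ref{l:linear} with
\[
g=-LZ[h]-B(Z[h]+\tilde r,Z[h]+\tilde r).
\]
If $d\le e^{-CQ}$, the contraction principle shows that $v'-v$ is $O(e^{CQ}d)$ in $C([0,1];\H)$. It also shows that $v'-v$ differs from its linearisation $r$ by $O(e^{CQ}d^2)$. The linearisations $\eta$ and $\beta$ of the other components of $\zeta_t$ solve
\begin{equation}\label{linode}
\dot\eta=\nabla u\,\eta+U(r),\qquad\dot\beta=[\nabla u,\beta]+(\eta\cdot\nabla)\nabla u+\nabla U(r),
\end{equation}
with all fields evaluated at $x_t$.

By \eqref{sob}, $\|U(g)\|_{C^3(\{b\ge\delta\})}\lesssim\delta^{-4}\|g\|_\H$. By this and \eqref{logA}, the propagator of \eqref{linode} is bounded by $e^{C(Q+Q')}$. So is the $C^3$ norm of $u$ within a distance $e^{-CQ'}$ of the path. Variation of constants now gives the required estimates with $\log K\lesssim Q+Q'$, summed over the particles. Finally, $\mathcal J$ is compact because $r_1\in H^1_8$ when $h=0$.
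\end{proof}

\begin{remark}\label{r:infinite}
For $t>0$, the variable $\partial_z\ell_j(t,z)$ is Gaussian with variance comparable to $z^{-2}$ as $z\to0$. Thus $\E\int_\O|\partial_zZ_t|=\infty$. Since $\E R<\infty$, every invariant measure satisfies $\int\!\int_\O|\nabla u|\,dx\,d\mu=\infty$.
\end{remark}

\section{Approximate controllability by the wind}\label{s:dense}

\subsection{Roughness of the boundary layer}
Fix a nonzero $\alpha\in C_c^\infty(1,2)$. For $t\in\R$ and $s\ge0$, define
\[
\Upsilon_0(t,s)=\int\alpha(\omega)e^{i\omega t-\sqrt{i\omega}\,s}d\omega,\qquad\Upsilon_1=s^2\Upsilon_0,\qquad\Upsilon_2=\int_s^\infty s'\Upsilon_0(t,s')\,ds'.
\]
These functions decay rapidly and have mean zero in $t$. Also $\partial_t\Upsilon_0=\partial_s^2\Upsilon_0$. For $t_0\in(0,1)$ put
\[
I_i^\e[\ell]=\e^{-3}\int_0^1\!\!\int_0^1\Upsilon_i\Big(\frac{t-t_0}{\e^2},\frac z\e\Big)\ell(t,z)\,dz\,dt .
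\]
If $\ell$ is integrable and continuous at $(t_0,0)$, then $I^\e_i[\ell]\to0$ as $\e\to0$. The profiles $\ell_j$ of \eqref{Z} behave differently.

\begin{lemma}\label{l:norris}
Almost surely the following holds for every rational $t_0\in(0,1)$ and every pair $(i,j)$. Along some sequence $\e\to0$, the vector $(I^\e_{i'}[\ell_{j'}])_{i',j'}$ converges. Its limit vanishes for $j'\ne j$ and is nonzero at $(i,j)$.
\end{lemma}

\begin{proof}
Fix $t_0$. We use the stochastic Fubini theorem and Brownian scaling. They show that $I_i^\e[\ell_j]$ is the Wiener integral, against a rescaling of $W^j$, of
\[
k_i^\e(t')=\iint_{t>t'}\Upsilon_i(t,s)G^\e(t-t',s)\,ds\,dt,\qquad G^\e(t,s)=\e e^{-\kappa_j\e^2t}G(\e^2t,\e s).
\]
All variables are restricted to the rescaled domain. We have $G^\e\to(\pi t)^{-1/2}e^{-s^2/4t}$. Also $|\partial_t^nG^\e|\lesssim t^{-1/2-n}$ for $t\le\e^{-2}$ and $n=0,1$. Since $\Upsilon_i$ has mean zero in time, $|k_i^\e(t')|\lesssim(1+|t'|)^{-3/2}$. So $k_i^\e$ converges in $L^2$. With $m=\sqrt{i\omega}$, the limit is $\int\alpha(\omega)e^{i\omega t'}c_i(\omega)\,\bar m^{-1}d\omega$, where
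\[
c_0=\frac1{m+\bar m},\qquad c_1=\frac2{(m+\bar m)^3},\qquad c_2=\frac{2m+\bar m}{m^2(m+\bar m)^2}.
\]
None of these vanishes. Thus the vector converges in law to a centred Gaussian vector. Its blocks with different $j$ are independent, and each entry has positive variance. So its support contains a point of the required form.

It remains to show that every point of this support is almost surely a limit point along $\e=1/n$. Take a closed ball centred at such a point. By Fatou's lemma, it contains a limit point with positive probability. This event is invariant under $W\mapsto W+h$ for smooth $h$, since such a shift adds continuous functions to the $\ell_j$. An event invariant under a dense subspace of $\mathcal C$ has probability $0$ or $1$ \cite{Bo}. So its probability is one.
\end{proof}

\subsection{Proof of Proposition \ref{p:dense}}
Fix $W$ as in Lemma \ref{l:norris}, with $Z[W]\in\mathcal W_1$. The rest of the argument is deterministic. By Lemma \ref{l:reg} and \eqref{sob}, for $t$ away from $0$ and for every $n$,
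\begin{equation}\label{vbound}
\|v(t,\cdot,z)\|_{C^n_y}+\|Dv(t,\cdot,z)\|_{C^n_y}\lesssim b(z)^{-1/12}.
\end{equation}

Let $\Lambda\in\mathcal T^*$ vanish on the range of $\mathcal R$. We must show that $\Lambda=0$. Solving the adjoint of \eqref{linode} backwards, we can write the value of $\Lambda$ on a linearised trajectory started from zero as
\begin{equation}\label{Lambda}
\Lambda_\H(r_1)+\int_0^1S_t(r_t)\,dt,\qquad S_t(r)=\sum_{\rm particles}\big(\mathsf p_t\cdot U(r)+\mathsf M_t:\nabla U(r)\big)(x_t).
\end{equation}
Here $\Lambda_\H\in\H^*$, the matrix $\mathsf M_t$ is traceless, and $\mathsf M=0$ if $N=2$. For each particle, $(\mathsf p_t,\mathsf M_t)$ solves a homogeneous linear ODE whose terminal value is the corresponding part of $\Lambda$. So it vanishes either for all $t$ or for no $t$. In the second case we call the particle \emph{active}.

By a \emph{layer} we mean a set $I\times\T^2\times[0,z')$, with $I\Subset(0,1)$ an open interval and $z'<1$, that lies above all active particles. We write $\HH^a$ for $H^a_zH^{-n}_y$, where $n$ may increase from one occurrence to the next.

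\smallskip
\emph{Step 1: the adjoint state.} By \eqref{vbound} and \eqref{hardy}, $L$ maps $H^{5/4}$ to $L^2$, and the same holds after applying horizontal derivatives. So $L$ is a lower-order perturbation of $\Delta$. Let $g$ be supported in $I\Subset(0,1)$, and let $r$ solve $\partial_tr-\Delta r+Lr=\p g$ with $r_0=0$. Maximal regularity and interpolation give, for all $a\ge0$,
\[
\|(1-\Delta_y)^{a/2}r\|_{L^2_tH^2}\lesssim\|g\|_{L^2_tL^2_zH^a_y}.
\]
We have $H^1_zH^{5/4}_y\subset L^\infty$. So the left side controls $\int S_t(r_t)dt$ for $a=\frac54$, and for $a=\frac14$ when $\mathsf M=0$. It controls $\Lambda_\H(r_1)$ by Lemma \ref{l:linear}. Hence \eqref{Lambda} equals $\int\la\psi,g\ra dt$ for an admissible
\begin{equation}\label{psi}
\psi\in L^2_{\rm loc}\big((0,1);L^2_zH^{-a}_y\big),\qquad a=\tfrac54,\quad\text{and }a=\tfrac14\text{ if }\mathsf M=0 .
\end{equation}
For admissible test fields $Y$ with compact support in time, it follows that
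\begin{equation}\label{adjoint}
\int\la\psi,(\partial_t-\Delta+L)Y\ra\,dt=\int S_t(Y_t)\,dt .
\end{equation}

\smallskip
\emph{Step 2: regularity in layers.} Extend $S_t$ to all even fields by setting $w(r)=\int_z^1\dv r$. Then $S\in L^\infty_t\HH^{-7/4}$, and $S$ vanishes in layers. So in layers $\p S$ is bounded and independent of $z$. Equation \eqref{adjoint} reads
\[
-\partial_t\psi-\Delta\psi=-(L\p)^*\psi+\p S .
\]
Since $L$ maps $H^1_zH^{n+1}_y$ to $L^2_zH^n_y$, we have $(L\p)^*\psi\in L^2_t\HH^{-1}$. Heat estimates give $\psi\in C_t\HH^0$, and $\psi\in L^2_t\HH^1$ in layers.

Put $\theta=\partial_z\psi$ and $\mathsf E(\psi)=\nabla_y\psi+(\nabla_y\psi)^\top$. For admissible $r$ supported in a layer, integration by parts gives $\la\psi,Lr\ra=\la L^\dagger\psi,r\ra$, where
\begin{equation}\label{Ldag}
L^\dagger\psi=-\mathsf E(\psi)v-w(v)\theta+\nabla_y\int_0^zv\cdot\theta\,dz'-f\psi^\perp .
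\end{equation}
Now let $r$ be supported in a layer but not admissible. Take a bump $\chi(z)$ in the layer with $\int_0^1\chi=1$, and write
\[
\p r=\big(r-\chi(1-\p)r\big)+(\chi-1)(1-\p)r .
\]
The first term is admissible and supported in the layer. The second is admissible and smooth in $z$. So in a layer, the $\HH^0$ norm of $(L\p)^*\psi$ is bounded by the local $\HH^1$ norm and the global $\HH^0$ norm of $\psi$.

We bootstrap in slightly shrinking layers. A source in $L^2_t\HH^0$ gives $\psi\in C_t\HH^1\cap L^2_t\HH^2$. The source is then in $L^\infty_t\HH^0$, so $\psi\in C^c_t\HH^a$ whenever $a+2c<2$. In particular, $\psi$ and $\theta$ are parabolically H\"older continuous of order $\frac14$ up to $z=0$, with values in some $H^{-n}_y$. By evenness, $\theta|_{z=0}=0$.

Finally, approximate $g=\dot h^j\tau_j\delta_0$ by its heat regularisations, which converge in $H^{\sigma-1}_8$. Since $\Lambda\mathcal R=0$, we get
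\begin{equation}\label{invisible}
\la\psi|_{z=0},\tau_j\ra_y=0\qquad(0<t<1,\ 1\le j\le J).
\end{equation}

\smallskip
\emph{Step 3: $\psi|_{z=0}$ does not depend on $y$.} Call $l\in\mathbb Z^2\setminus\{0\}$ \emph{silent} if the Fourier coefficients of $\psi|_{z=0}$ at $\pm l$ vanish for all $t$. By \eqref{invisible} and Assumption \ref{ass}, $\pm e_1$ and $\pm e_2$ are silent.

Let $l$ be silent and $t_0$ rational. Put $\tau=l^\perp e^{2\pi il\cdot y}$ and $\Upsilon^\e=\Upsilon_0((t-t_0)/\e^2,z/\e)$. Test \eqref{adjoint} with $Y=\Upsilon^\e\tau$, cut off to a fixed layer around $t_0$. This field is admissible and $w(Y)=0$. Its normal derivative at $z=0$ is not zero, but the resulting boundary term vanishes because $l$ is silent. Since $\Upsilon^\e$ solves the heat equation,
\begin{equation}\label{test}
\iint\Upsilon^\e\Big[\la\psi,4\pi^2|l|^2\tau+f\tau^\perp\ra_y-\la\mathsf E(\psi)v,\tau\ra_y-\la w(v)\theta,\tau\ra_y\Big]dz\,dt=O(\e^\infty).
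\end{equation}
Here the integral is over the layer.

Divide by $\e^3$, and replace $\psi$ by $\psi^0=\psi(t_0,\cdot,0)$ and $\theta$ by $0$. By Step 2 and \eqref{vbound}, the error is $O(\e^{1/4-1/12})$. By \eqref{Z} and Lemma \ref{l:reg}, $v-\sum_j\tau_j\ell_j$ is continuous at $(t_0,0)$. Continuous terms vanish in the limit, so
\[
\textstyle\sum_jI_0^\e[\ell_j]\,\la\mathsf E(\psi^0)\tau_j,\tau\ra_y\longrightarrow0 .
\]
Lemma \ref{l:norris} gives $\la\mathsf E(\psi^0)\tau_j,\tau\ra_y=0$ for each $j$.

Let $k\in\{\pm e_1,\pm e_2\}$ be not parallel to $l$. Put $m=k+l$, and let $\hat\psi$ be the coefficient of $\psi^0$ at $-m$. By Assumption \ref{ass},
\[
(m\cdot a)(\hat\psi\cdot l^\perp)+(m\cdot l^\perp)(\hat\psi\cdot a)=0\qquad\text{for all }a\in\mathbb C^2 .
\]
Here $m\cdot l^\perp\ne0$. Taking first $a=l^\perp$ and then a general $a$, we find $\hat\psi=0$. By continuity in $t_0$, $k+l$ is silent. Every nonzero frequency is reached from $\pm e_1,\pm e_2$ by such steps. Hence $\psi|_{z=0}=c(t)$.

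\smallskip
\emph{Step 4: $\partial_z\theta|_{z=0}=0$.} Test \eqref{adjoint} with vertical derivatives of fields supported in the interior of a layer. These are admissible, and we obtain an equation without pressure:
\begin{equation}\label{theta}
(\partial_t+\Delta)\theta=-\mathsf E(\theta)v-\mathsf E(\psi)\partial_zv-w(v)\partial_z\theta+(\dv v)\theta+\nabla_y(v\cdot\theta)-f\theta^\perp .
\end{equation}
By Step 3, $\mathsf E(\psi)=\int_0^z\mathsf E(\theta)\,dz'$. This compensates the singularity of $\partial_zv=Dv/b$. Put $\vartheta=(1-\Delta_y)^{-n/2}\theta$ with $n$ large. By \eqref{vbound}, in each layer,
\begin{equation}\label{ineq}
\|(\partial_t+\Delta)\vartheta\|_{L^2_y}\lesssim\|\partial_z\vartheta\|_{L^2_y}+z^{-1/4}\Big(\|\vartheta\|_{H^1_y}+\frac1z\int_0^z\|\vartheta\|_{H^1_y}dz'\Big).
\end{equation}
We repeat the bootstrap of Step 2 for this Dirichlet problem. It gives $\theta\in C_t\HH^1\cap L^2_t\HH^2$, and it shows that $\partial_z\theta$ is parabolically H\"older of order $\frac14$. Let $\gamma=\partial_z\theta(t_0,\cdot,0)$. At parabolic distance $O(\e)$ from $(t_0,0)$ we have
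\[
\psi=c(t)+\tfrac12z^2\gamma+O(\e^{9/4}),\qquad\theta=z\gamma+O(\e^{5/4}).
\]

Identity \eqref{test} now holds for all $l\neq0$, and $c(t)$ does not contribute to it. Dividing it by $\e^5$ gives, as before,
\[
\sum_j\Big(-\tfrac12I_1^\e[\ell_j]\,\la\mathsf E(\gamma)\tau_j,\tau\ra_y+I_2^\e[\ell_j]\,\la(\dv\tau_j)\gamma,\tau\ra_y\Big)\longrightarrow0 .
\]
For divergence-free $\tau_j$, Lemma \ref{l:norris} with $i=1$ gives $\la\mathsf E(\gamma)\tau_j,\tau\ra_y=0$. Let $\hat\gamma$ be the coefficient of $\gamma$ at $-m\ne0$. Taking $l=m-k$, we find
\[
\hat\gamma\cdot(m-2k)^\perp=0\qquad\text{for all }k\in\{\pm e_1,\pm e_2\}\text{ not parallel to }m .
\]
Two opposite choices of $k$ give independent vectors $m-2k$. So $\hat\gamma=0$, and $\gamma$ is constant.

Now take $\tau_j$ proportional to $e_n\cos(2\pi y_n)$ and $l=e_n$, for $n=1,2$. Lemma \ref{l:norris} with $i=2$ gives $\gamma\cdot e_n^\perp=0$. Thus $\gamma=0$ for rational $t_0$, and by continuity for all $t_0$.

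\smallskip
\emph{Step 5: $\psi=c(t)$ above the active particles.} We use the standard parabolic Carleman estimate \cite[Section 3]{Ya}, which passes to $\T^2\times\R$ by a partition of unity. \emph{Let $\varpi=-z-C_0(t-t_0)^2$ and $\varphi=e^{C_1\varpi}$ with $C_1$ large. For $g\in L^2_tH^2\cap H^1_tL^2$ supported in a fixed compact set, and for all large $\varsigma$,}
\[
\sum_{i=0}^2\varsigma^{3-2i}\|e^{\varsigma\varphi}\nabla^ig\|_{L^2_{t,x}}^2\lesssim\|e^{\varsigma\varphi}(\partial_t+\Delta)g\|_{L^2_{t,x}}^2 .
\]

Take a layer around $t_0$, and depths $z''<z'$ inside it. Choose $C_0$ so large that $\{\varpi\ge-z',\ z\ge0\}$ lies in the layer. By Step 4, $\vartheta$ has zero Cauchy data at $z=0$, so we may extend it by zero to $z<0$. Apply the estimate to $g=\chi(\varpi)\vartheta$. Here $\chi$ is nondecreasing, equals $0$ below $-z'$, and equals $1$ above $-z''$.

Let $\mathsf F=e^{\varsigma\varphi}\|g\|_{H^1_y}$. By the H\"older and Hardy inequalities, the left side controls
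\[
\varsigma\|\mathsf F\|_{L^2}^2+\varsigma^{-1}\|\partial_z\mathsf F\|_{L^2}^2\gtrsim\varsigma^{1/2}\|z^{-1/4}\mathsf F\|_{L^2}^2 .
\]
The weight $\chi(\varpi)e^{\varsigma\varphi}$ decreases in $z$. So the averaged term in \eqref{ineq} contributes at most $\|z^{-5/4}\int_0^z\mathsf F\|_{L^2}\lesssim\|z^{-1/4}\mathsf F\|_{L^2}$. Hence all terms from \eqref{ineq} are absorbed for large $\varsigma$. The remaining terms contain a derivative of $\chi$ and are supported in $\{\varpi\le-z''\}$. Letting $\varsigma\to\infty$ gives $\theta=0$ on $\{\varpi>-z''\}$. Thus $\theta=0$ and $\psi=c(t)$ in every layer.

\smallskip
\emph{Step 6: no particle is active.} Suppose otherwise. Then on some open time interval one active particle $x_t=(y_t,z_t)$ is at least as shallow as any other. Let $\chi_0(t)$ be a test function on this interval. We test \eqref{adjoint} with a harmonic wave packet that moves with the particle.

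For $\mathsf c\in C_c^\infty(\R^2\setminus\{0\};\mathbb C^2)$, let $\Phi(y,z)=\int\mathsf c(k)e^{ik\cdot y-|k|z}dk$. Put
\[
\Phi^\e=\e\,\chi_0(t)\chi_1\Big(\frac{z-z_t}\e\Big)\chi_2(z)\sum_{n\in\mathbb Z^2}\Phi\Big(\frac{y-y_t+n}\e,\frac{z-z_t}\e\Big),\qquad Y=\partial_z\Phi^\e .
\]
Here $\chi_1$ equals $0$ on $(-\infty,-1]$ and $1$ on $[-\frac12,\infty)$. The function $\chi_2$ vanishes near $z=1$, and equals $1$ down to a fixed distance below the particle. Then $Y$ is admissible and $U(Y)=(\partial_z\Phi^\e,-\dv\Phi^\e)$.

The field $\Delta Y$ has horizontal mean zero. Up to $O(\e^\infty)$ it is supported above the particle, where $\psi=c(t)$. So $\la\psi,\Delta Y\ra=O(\e^\infty)$. Since $v$ is smooth on the support of $Y$,
\[
\|(\partial_t+L)Y\|_{L^2_zH^a_y}\lesssim\e^{1/2-a}.
\]
A second particle contributes $O(\e^\infty)$ to $S(Y)$. With $U_0=(\partial_z\Phi,-\dv\Phi)$, relations \eqref{psi} and \eqref{adjoint} give
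\begin{equation}\label{packet}
\int\chi_0(t)\big(\e^{-1}\mathsf M_t:\nabla U_0(0)+\mathsf p_t\cdot U_0(0)\big)dt=O(\e^{1/2-a}).
\end{equation}

With $a=\frac54$ we obtain $\mathsf M_t:\nabla U_0(0)=0$. Since $\mathsf c$ is arbitrary, $\mathsf M_t$ annihilates $(c,ik\cdot c)\otimes(ik,-1)$ for all $c\in\mathbb C^2$ and all unit $k\in\R^2$. Take $c=k^\perp$ and $c=k$. Up to sign, the real and imaginary parts are
\[
k^\perp\otimes e_3,\qquad k^\perp\otimes k,\qquad k\otimes e_3+e_3\otimes k,\qquad k\otimes k-e_3\otimes e_3 .
\]
For $k=e_1,e_2$ these eight matrices span $\mathfrak{sl}_3$. So $\mathsf M=0$. We may now use \eqref{packet} with $a=\frac14$, and it gives $\mathsf p_t\cdot(c,ik\cdot c)=0$. These vectors span $\mathbb C^3$, so $\mathsf p=0$. This is a contradiction.

\smallskip
\emph{Step 7: conclusion.} Since no particle is active, Step 5 gives $\psi=c(t)$ in all of $\O$. As $\psi$ has mean zero, $\psi=0$. So $\Lambda_\H(r_1)=0$ for every force $g$ of Step 1. Take $g=\e^{-1}\mathbf 1_{[1-2\e,1-\e]}(t)\,g_0$ with $g_0$ smooth and admissible. Then $r_1\to g_0$ in $\H$. Hence $\Lambda_\H=0$, and $\Lambda=0$.\qed

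\section{Asymptotic coupling}\label{s:coupling}

The construction follows the scheme of \cite{KNS,LL}. As in \cite{Proj}, it uses only that the corrected derivative has negative mean logarithmic growth.

\begin{proof}[Proof of Proposition \ref{p:coupling}]
\emph{Step 1: a feedback with finitely many values.} Fix an orthonormal basis of $\mathcal C$. Let $(\mathcal G_i)$ be a sequence that is dense among the finite-rank operators $\mathcal T\to\mathcal C$. We choose each $\mathcal G_i$ with range in the span of finitely many basis vectors. The operator $\mathcal J$ is compact and $\mathcal R$ has dense range. So for $\pi\otimes\P$-almost every $(\Xi,W)$, some $i$ satisfies $\|\mathcal J+\mathcal R\mathcal G_i\|\le e^{-3}$.

Let $\mathcal G(\Xi,W)$ be the first such $\mathcal G_i$ with $i\le i_0$, and $0$ if there is none. Put
\[
\mathsf t=2\max\big(e^{-3},\|\mathcal J+\mathcal R\mathcal G\|\big).
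\]
Since $\log K$ is integrable, $\E\log\mathsf t<-2$ for large $i_0$, where $\E$ refers to $\pi\otimes\P$. Fix such an $i_0$ and let $C_1=1+\max_{i\le i_0}\|\mathcal G_i\|$.

Next approximate $\mathcal G$ in measure by a function with the same finite set of values and the following form. For each $\Xi$, it depends only on the first $n_0$ Gaussian coordinates of $W$, and it is constant on the cells of a fixed finite grid in $\R^{n_0}$. We always have $\mathsf t\le2C_1K$. So $\E\log\mathsf t<-2$ persists if the approximation is close enough. We enlarge $n_0$ so that these coordinates contain the range of $\mathcal G$.

The Gaussian density restricted to a cell has bounded variation. Hence, uniformly in $\Xi$,
\begin{equation}\label{TV}
\big\|\mathrm{Law}\big(W+\mathcal G(\Xi,W)\zeta\big)-\mathrm{Law}(W)\big\|_{\rm TV}\le C_2|\zeta| .
\end{equation}

\emph{Step 2: contraction.} Let $W_{(n)}$ be the increment of $W$ on $[n,n+1]$. On this interval, drive the second trajectory by
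\[
\tilde W_{(n)}=W_{(n)}+\mathcal G(\Xi_n,W_{(n)})\zeta_n .
\]
Let $K_n$ and $\mathsf t_n$ be the values of $K$ and $\mathsf t$ at $(\Xi_n,W_{(n)})$. By Proposition \ref{p:int},
\[
|\zeta_{n+1}|\le\mathsf t_n|\zeta_n|\qquad\text{whenever }C_1^2K_n|\zeta_n|\le e^{-3}.
\]
By Birkhoff's theorem, for $\pi$-almost every $\Xi$ there is $C_3=C_3(\Xi,\e)$ such that, with probability at least $1-\e/2$,
\[
\textstyle\prod_{j<n}\mathsf t_j\le C_3e^{-2n}\quad\text{and}\quad K_n\le C_3e^n\qquad\text{for all }n\ge0 .
\]
Let $|\zeta_0|\le e^{-3}(C_1C_3)^{-2}$. On this event, induction gives $|\zeta_n|\le C_3e^{-2n}|\zeta_0|$ for all $n$. Consequently $\sup_{[n,n+1]}|\zeta_t|\le C_1K_n|\zeta_n|\to0$.

\emph{Step 3: restoring the law.} Switch the feedback off at the first $n$ for which $\zeta_n$ is undefined or $|\zeta_n|>C_3e^{-2n}|\zeta_0|$. This changes nothing on the event of Step 2. The pair $(\Xi_n,\zeta_n)$ is determined by the past. By \eqref{TV}, the conditional law of $\tilde W_{(n)}$ is within $C_2C_3e^{-2n}|\zeta_0|$ of Wiener measure. Using a maximal coupling at each step, we obtain a Brownian motion $W'$ with
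\[
\P(W'\ne\tilde W)\le2C_2C_3|\zeta_0| .
\]
This is at most $\e/2$ when $|\zeta_0|$ is small, which completes the proof.
\end{proof}

\end{document}
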